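\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimB}{\overline{\dim}_B}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\textbf{On the Dimension of Projected Equilibrium States for Geodesic Flows in Complex Hyperbolic Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
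\maketitle

\begin{abstract}
\noindent We study the projection to the base of an equilibrium state of the geodesic flow on a compact, or Zariski dense convex cocompact, complex hyperbolic manifold of complex dimension $n$. We prove that the projection has dimension $1+\min\{h,n-1\}+\min\{h,n\}$, where $h$ is the entropy. Consequently, the dimension formula that Ledrappier and Lindenstrauss proved for surfaces fails for these measures exactly when $n-1<h<n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite measure $\mu$ on a metric space is \emph{exact dimensional} if there is a number $\dim\mu$ such that
$$\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\dim\mu\qquad\text{for $\mu$-almost every }x.$$
Let $M$ be a Riemannian manifold, $SM$ its unit tangent bundle and $\pi\colon SM\to M$ the footpoint map. If $\mu$ is an exact dimensional measure on $SM$, then the local dimensions of $\pi_*\mu$ exceed neither $\dim\mu$ nor $\dim_\R M$. The projection problem for geodesic flows asks when the invariance of $\mu$ forces the equality
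\begin{equation}\label{expected}
\dim\pi_*\mu=\min\{\dim\mu,\ \dim_\R M\}.
\end{equation}

In 2003, F. Ledrappier and E. Lindenstrauss \cite{LL} proved that on a compact surface every invariant measure satisfies \eqref{expected} for the Hausdorff dimension, and that $\pi_*\mu$ is absolutely continuous if $\dim\mu>2$. In 2005, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and M. Leikas \cite{JJL} derived this theorem from transversality. They also showed that it does not extend to arbitrary invariant measures in dimension three or more. In 2012, singular projections in the critical case $\dim\mu=2$ were constructed in \cite{HJJL}.

In higher dimensions the problem is of Kakeya type. The time along a geodesic is the only free parameter, and one parameter no longer gives transversality. For fractal measures generated by similarities with dense rotations, M. Hochman and P. Shmerkin \cite{HS} showed in 2012 that the dynamics can supply the missing parameters. This suggests that \eqref{expected} should hold for well distributed invariant measures. The main examples in negative curvature are the equilibrium states of H\"older potentials. On a compact manifold they charge every open set, so they cannot be carried by a closed totally geodesic submanifold of smaller dimension.

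\medskip
\noindent\textbf{Question:} Does \eqref{expected} hold for equilibrium states in negative curvature? If it does not, what is the dimension of the projection?
\medskip

We show that the answer to the first question is negative, and we answer the second one for complex hyperbolic manifolds. Their geodesic flows are not conformal on the unstable leaves. Moreover, the fast stable and fast unstable directions at a vector $v$ both project to the line spanned by $iv$, and no holonomy moves this line. In 2017, L. Dufloux \cite{D} related the conditional measures in the fast direction to the Euclidean dimension of limit sets, and computed that dimension for a class of Schottky groups. Those conditional measures will also have to be controlled here.

\subsection{Statement of the Main Results}

Let $\HH$ be the complex hyperbolic space of complex dimension $n\ge2$, with sectional curvatures in $[-4,-1]$. Let $\Gamma$ be a torsion-free convex cocompact subgroup of $G=PU(n,1)$ which is Zariski dense in the real algebraic group $G$, and put $M=\Gamma\backslash\HH$. Every compact quotient of $\HH$ by a torsion-free lattice of $G$ is of this form. An \emph{equilibrium state} will always mean the equilibrium state of a H\"older potential on the non-wandering set of the geodesic flow. Define
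$$D(h)=1+\min\{h,n-1\}+\min\{h,n\}=\min\{1+2h,\ n+h,\ 2n\}.$$

\begin{theorem}\label{T1}
Let $\mu$ be an equilibrium state on $SM$ with entropy $h$. Then $\pi_*\mu$ is exact dimensional and $\dim\pi_*\mu=D(h)$.
\end{theorem}

The second theorem compares this value with the expected one.

\begin{theorem}\label{T2}
An equilibrium state with entropy $h$ satisfies \eqref{expected} if and only if $h\le n-1$ or $h\ge n$. In particular, if $M$ is compact, then \eqref{expected} fails for the equilibrium states of a non-empty open set of H\"older potentials.
\end{theorem}

There is also a version for sets.

\begin{theorem}\label{T3}
Let $\delta$ be the critical exponent of $\Gamma$. The projection to $M$ of the non-wandering set of the geodesic flow has Hausdorff dimension and box dimension equal to $D(\delta)$.
\end{theorem}

The loss of dimension has a simple cause. Geodesics whose endpoints are $\sqrt r$-close in the Heisenberg metric stay $r$-close to a real hypersurface. This is the anisotropy which also underlies the dimension comparison theorem for Carnot groups \cite{BTW}.

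The work lies in proving that there is no further loss. We discard a set of small measure and count, one scale at a time, the remaining geodesics that pass near a given point. After magnification, their two ends look like two independent subsets of the Heisenberg group, placed in relative position by a random similarity. The use of magnification follows H. Furstenberg \cite{F2}, Hochman and Shmerkin \cite{HS} and M. Wu \cite{Wu}. The averaging over similarities is modelled on the classical slicing and intersection theorems \cite{Ma}.

Two difficulties are specific to the Heisenberg group. First, all similarities preserve its center, so averaging says nothing about the mass in that direction. We bound this mass by using the product structure of $\mu$, in a construction resembling the hairbrush of T. Wolff \cite{Wo}. Second, the orbits of the similarities that fix the identity have positive codimension. We compensate for this with a slicing estimate that holds for all hypersurface orbits simultaneously.

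Section \ref{S2} fixes coordinates and states the results that we quote. Section \ref{S3} passes from typical slices to arbitrary almost flat sets. Section \ref{S4} constructs large sets with uniform covering properties, and Section \ref{S5} estimates their random intersections. The three theorems are proved in Section \ref{S6}. The Appendix contains a mixing property of the frame flow.

\section{Preliminaries}\label{S2}

We put $m=n-1$ and $a_+=\max\{a,0\}$. For a subset $E$ of a metric space, $\cov(E,r)$ is the least number of sets of diameter at most $r$ that cover $E$. Upper box dimension and Hausdorff dimension are denoted by $\dimB$ and $\dim_H$. Products carry the maximum metric. The letter $C$ stands for constants that do not depend on the scales or on the points under consideration. We write $a\approx b$ if $C^{-1}a\le b\le Ca$.

\subsection{Geodesic Flow and Heisenberg Coordinates}

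A reference for this subsection is \cite{G}. Give $\C\times\C^m\times\C$ the Hermitian form
$$\langle(a,\zeta,b),(a',\zeta',b')\rangle=a\bar b'+b\bar a'+\zeta\cdot\bar\zeta'.$$
Then $\HH$ is the set of negative lines and $\partial\HH$ is the set of null lines. If $P$ and $Q$ are null vectors with $\langle P,Q\rangle>0$, the geodesic joining them consists of the points $[\lambda P-\lambda^{-1}Q]$ with $\lambda>0$.

Let $o=[1,0,-1]$ and $a_t=\mathrm{diag}(e^t,I,e^{-t})$. Let $U=U(m)$ act on the middle coordinate, and let $\iota(a,\zeta,b)=(b,\zeta,a)$. The element $\iota$ is the geodesic symmetry at $o$. It commutes with $U$, and $\iota a_t=a_{-t}\iota$.

The Heisenberg group is $N=\C^m\times\R$ with the product
$$(z,s)(z',s')=(z+z',\ s+s'+\im z\cdot\bar z').$$
For $x=(z,s)$ we write $z(x)=z$ and $x^+=(1,z,-\frac12|z|^2+is)$. We identify $N$ with the unipotent subgroup of $G$ that fixes $(0,0,1)$ and satisfies $x\,y^+=(xy)^+$. Then
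\begin{equation}\label{conj}
a_{-t}(z,s)a_t=(e^tz,e^{2t}s),\qquad k(z,s)k^{-1}=(kz,s)\quad(k\in U).
\end{equation}
Unless we say otherwise, $N$ carries the left invariant Kor\'anyi metric
\begin{equation}\label{metric}
d\big((z,s),(z',s')\big)=\Big|-\tfrac12|z-z'|^2+i\,(s-s'+\im z\cdot\bar z')\Big|^{1/2}.
\end{equation}
The maps in \eqref{conj} multiply $d$ by $e^t$ and by $1$, and $z$ is $\sqrt2$-Lipschitz. We put $\|x\|=d(x,0)$ and $B=\{x:\|x\|\le1\}$. The Euclidean distance in $\C^m\times\R$ is written $|x-y|$.

An element $u\in G$ is called a \emph{frame}. It determines the unit vector tangent to $t\mapsto ua_to$ at $t=0$, whose endpoints are $u^+=u\,0^+$ and $u^-=u\iota\,0^+$. Thus $SM=\Gamma\backslash G/U$, and the geodesic flow is right multiplication by $a_t$.

The \emph{chart} $x\mapsto ux^+$ maps $N$ onto $\partial\HH\setminus\{u^-\}$. We give $\partial\HH$ its Kor\'anyi visual metric at $o$, normalized to have diameter one. Charts are bi-Lipschitz on bounded subsets of $N$, uniformly for $u$ in a compact set. In each of the spaces $N$ and $\partial\HH\times\partial\HH$ we have, for some $C_0\ge1$,
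\begin{equation}\label{doubling}
\cov(E,r)\le C_0(\rho/r)^{4n}\qquad\text{if }\diam E\le\rho\text{ and }r\le\rho.
\end{equation}
In particular, a covering estimate survives the multiplication of its scales by bounded factors. We use this without further comment.

A \emph{chain} is the boundary circle of a complex geodesic. In the chart of $u$, the chains through $u^-$ are the vertical lines $\{z\}\times\R$. Every other chain is mapped by $z$ diffeomorphically onto a Euclidean circle. Along a chain the Kor\'anyi distance is comparable to the square root of the Euclidean distance.

\subsection{Equilibrium States}

Let $\Lambda$ be the limit set of $\Gamma$. The set $\Omega=\{\Gamma u:u^\pm\in\Lambda\}$ is compact, and $\Omega/U$ is the non-wandering set. We fix an equilibrium state $\mu$ with entropy $h$. By \cite{PPS}, it is ergodic and has support $\Omega/U$. In the coordinates given by the two endpoints and time, its lift to $S\HH$ is equivalent to
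\begin{equation}\label{product}
\nu^-\otimes\nu^+\otimes dt,
\end{equation}
where $\nu^\pm$ are non-atomic probability measures with support $\Lambda$.

We also write $\mu$ for the $U$-invariant lift to $\Omega$, and $\check\mu$ for its image under $u\mapsto u\iota$. The measure $\check\mu$ is again an equilibrium state with entropy $h$. Passing to $\check\mu$ exchanges the roles of $\nu^+$ and $\nu^-$.

For $p\in\Lambda$, disintegrate $\nu^+$ over the chains through $p$. Let $\nu^+_{p,\xi}$ be the conditional measure on the chain that contains $\xi$.

\begin{theorem}[Ledrappier--Young {\cite[Section 7]{LY}}]\label{LYthm}
There is a number $\beta=\beta(\mu)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] In the Kor\'anyi metric, $\nu^+$ is exact dimensional of dimension $h$.
\item[(b)] For $\nu^-\otimes\nu^+$-almost every $(p,\xi)$, the measure $\nu^+_{p,\xi}$ has local dimension $\beta$ at $\xi$ in the Kor\'anyi metric.
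\item[(c)] In the Euclidean metric, $\nu^+$ is exact dimensional of dimension $h-\beta/2$.
\end{enumerate}
\end{theorem}

Here is the translation from \cite{LY}; see also \cite{D}. The positive Lyapunov exponents are $1$ and $2$. The unstable leaves come from the orbits of $N$, and their dynamical balls are comparable to Kor\'anyi balls. The fast unstable leaves come from the vertical lines. By \eqref{product}, the conditional measures on these two kinds of leaves are equivalent to $\nu^+$ and to $\nu^+_{p,\xi}$. So (a) says that the local unstable entropy is $h$, and (b) says that the first partial dimension $\beta/2$ exists. Item (c) is the entropy formula.

The next proposition is proved in the Appendix.

\begin{proposition}\label{mixing}
For every $L>0$, right multiplication by $a_L$ is weakly mixing on $(\Omega,\mu)$. Moreover, for $\mu$-almost every $u$ the sequence $(ua_{jL},u\iota a_{jL})_{j\ge0}$ is equidistributed in $\Omega\times\Omega$ with respect to $\mu\otimes\check\mu$.
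\end{proposition}

\begin{remark}\label{BC}
Suppose that a random bounded set $E$ satisfies $\mathbb E\,\cov(E,r)\le Cr^{-a}$ for all small dyadic $r$. Then $\dimB E\le a$ almost surely, by Markov's inequality and the Borel--Cantelli lemma.
\end{remark}

\section{Reduction to Typical Slices}\label{S3}

In this section we show that a dimension bound for almost every linear slice gives a covering estimate for every almost flat set (Proposition \ref{flat}).

\subsection{Two Covering Lemmas}

\begin{lemma}\label{windows}
Let $0<\eps<1$ and let $0\le i\le J$ be integers. Let $E$ be a set of diameter at most $\eps^i$ in a space satisfying \eqref{doubling}. Suppose that there are subsets $E_j\subset E$ and numbers $\gamma_j\ge0$, for $i\le j<J$, such that
\begin{enumerate}
\item[(a)] each point of $E$ belongs to all but at most $b$ of the sets $E_j$;
\item[(b)] $\cov(E',\eps^{j+1})\le\eps^{-\gamma_j}$ whenever $E'\subset E_j$ and $\diam E'\le\eps^j$.
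\end{enumerate}
Then $\cov(E,\eps^J)\le(2C_0)^J\,\eps^{-4nb-\sum_j\gamma_j}$.
\end{lemma}

\begin{proof}
Divide $E$ into at most $2^J$ classes according to which of the sets $E_j$ contain the point. Subdivide each class successively at the scales $\eps^{i+1},\dots,\eps^J$. At step $j$, use (b) if the class is contained in $E_j$, and use \eqref{doubling} otherwise. The second case occurs at most $b$ times.
\end{proof}

\begin{lemma}\label{robust}
Let $P$ and $Y$ be compact metric spaces, with a Borel probability measure on $P$. Let $S^\tau\subset P\times Y$, for $\tau\ge0$, be compact sets which decrease to $S^0$ as $\tau\downarrow0$. Assume that the fiber $S^0(p)$ has upper box dimension less than $\gamma$ for almost every $p$.

Then, given $\eta>0$, for every sufficiently small $\eps$ there are $\tau>0$ and an open set $O\subset P$ of measure greater than $1-\eta$ such that
$$\cov(S^\tau(p),\eps)\le\eps^{-\gamma}\qquad\text{for all }p\in O.$$
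\end{lemma}

\begin{proof}
Let $O_{\eps,\tau}$ be the set of $p$ for which $S^\tau(p)$ is covered by at most $\eps^{-\gamma}$ \emph{open} sets of diameter at most $\eps$. By compactness, $O_{\eps,\tau}$ is open and increases to $O_{\eps,0}$ as $\tau\downarrow0$. Almost every $p$ belongs to $O_{\eps,0}$ for all small $\eps$. Hence the measure of $O_{\eps,0}$ tends to one as $\eps\to0$.
\end{proof}

\subsection{Almost Flat Sets}

We call $K\subset\Omega$ \emph{$\eta$-large} if it is compact and $U$-invariant and $\mu(K)>1-\eta$. For $K\subset\Omega$ and $u\in\Omega$, put
$$K^*=\bigcup_{|t|\le1}Ka_t,\qquad K_u=\{x\in N:ux\in K\},\qquad K^*_u=(K^*)_u.$$

\begin{definition}
Let $V$ be a real linear subspace of $\C^m$.
\begin{enumerate}
\item[(i)] A number $\gamma\ge0$ is a \emph{bound for $V$} if, for every $\eta>0$, there is an $\eta$-large set $K$ such that
$$\dimB\big(K^*_u\cap B\cap(V\times\R)\big)\le\gamma+\eta\qquad\text{for $\mu$-almost every }u.$$
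\item[(ii)] Let $0<r\le\rho\le1$. A set $E\subset N$ is \emph{$(V,\rho,r)$-flat}, with constant $A$, if $\diam E\le\rho$ and for every $x\in E$ there is $k_x\in U$ such that
$$\dist\big(z(y)-z(x),\,k_xV\big)\le A\big(r+d(x,y)^2/\rho\big)\qquad\text{for all }y\in E.$$
\end{enumerate}
\end{definition}

\begin{proposition}\label{flat}
Let $\gamma$ be a bound for $V$ and let $\eta>0$. There is an $\eta$-large set $K$ such that
$$\cov(E,r)\le Cr^{-\eta}(\rho/r)^\gamma$$
for every $u\in\Omega$ and every $(V,\rho,r)$-flat set $E\subset K^*_u$. The constant $C$ may depend on $K$, $\eta$ and $A$, but not on $u$, $E$, $\rho$ or $r$.
\end{proposition}

\begin{proof}
Put $\theta=\eta/(8n+3)$. Let $Q$ be a $\theta$-large set given by the definition of a bound. Apply Lemma \ref{robust} to the sets
$$S^\tau(v)=\{x\in Q^*_v\cap B:\dist(z(x),V)\le\tau\},\qquad v\in\Omega.$$
We obtain $\eps=e^{-L}$ with $2C_0\le\eps^{-\theta}$, a number $\tau>0$, and an open set $O$ with $\mu(O)>1-\theta$, such that $\cov(S^\tau(v),\eps)\le\eps^{-\gamma-2\theta}$ for $v\in O$.

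Choose a continuous function $0\le\varphi\le1_O$ with integral greater than $1-\theta$. The functions $v\mapsto\varphi(vka_t)$, with $k\in U$ and $|t|\le1$, form a compact family and have the same integral. So at almost every point their Birkhoff averages under $a_L$ converge to that integral, uniformly in $(k,t)$. Apply the ergodic theorem to $1_Q$ as well. It follows that there are an $\eta$-large set $K$ and a number $b_0$ such that
\begin{equation}\label{visits}
\#\{0\le j<J:va_{jL}\notin O\cap Q^*\}\le2\theta J+b_0\qquad\text{for all }v\in K^*,\ J\ge0.
\end{equation}

Let $E\subset K^*_u$ be $(V,\rho,r)$-flat. Define $i$ and $J$ by $\eps^{i+1}<\rho\le\eps^i$ and $\eps^J\le r<\eps^{J-1}$. The inequality
\begin{equation}\label{inner}
A(r\eps^{-j}+\eps^j/\rho)\le\tau
\end{equation}
fails for only boundedly many $j\in[i,J)$. Put $E_j=\emptyset$ for those indices. For the others put
$$E_j=\{x\in E:uxk_xa_{jL}\in O\cap Q^*\}.$$
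Since $uxk_x\in K^*$, condition (a) of Lemma \ref{windows} holds with $b=2\theta J+C$, by \eqref{visits}.

To check (b), fix $x\in E_j$ and put $v=uxk_xa_{jL}$. The map
$$y\mapsto y'=a_{-jL}k_x^{-1}(x^{-1}y)k_xa_{jL}$$
multiplies distances by $\eps^{-j}$. Suppose that $y\in E_j$ and $d(x,y)\le\eps^j$. Then $y'\in B$. Also $vy'=uyk_xa_{jL}\in Q^*$, because $Q^*$ is $U$-invariant. Finally, flatness and \eqref{inner} give $\dist(z(y'),V)\le\tau$. So $y'\in S^\tau(v)$. Since $v\in O$, condition (b) holds with $\gamma_j=\gamma+2\theta$.

Lemma \ref{windows} now gives
$$\cov(E,r)\le Cr^{-\theta-8n\theta}(\rho/r)^{\gamma+2\theta}\le Cr^{-\eta}(\rho/r)^\gamma.$$
\end{proof}

The conclusion of Proposition \ref{flat} passes to subsets of $K$. By decreasing $\eta$ and taking intersections, we can therefore use one set $K$ for finitely many subspaces $V$.

\section{Construction of the Good Sets}\label{S4}

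Put $T(R,\rho)=\{x\in N:\|x\|\le R,\ |z(x)|\le\rho\}$. The following lemma contains all the information about $\mu$ that Section \ref{S5} needs.

\begin{lemma}\label{good}
For every $\eta>0$ there is an $\eta$-large set $K$ with the following properties, for all $u\in\Omega$ and $0<r\le\rho\le R\le1$.
\begin{enumerate}
\item[(G1)] $\cov(K^*_u\cap T(R,\rho),\rho)\le C\rho^{-\eta}(R/\rho)^{(h-m)_+}$.
\item[(G2)] If $E\subset K^*_u$ and $\diam E\le\rho$, then $\cov(E,r)\le Cr^{-\eta}(\rho/r)^h$.
\item[(G3)] If $h>m$, and $E\subset K^*_u$ is $(V,\rho,r)$-flat for a real hyperplane $V$, then $\cov(E,r)\le Cr^{-\eta}(\rho/r)^{h-1}$. Here $C$ may depend on the flatness constant.
\end{enumerate}
\end{lemma}

We first find bounds for all subspaces in terms of the number $\beta$ of Theorem \ref{LYthm}. Then we estimate $\beta$.

\subsection{Bounds for Linear Slices}

\begin{lemma}\label{extreme}
The number $h$ is a bound for $\C^m$, and $\beta$ is a bound for $\{0\}$.
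\end{lemma}

\begin{proof}
Let $\eta>0$. By Theorem \ref{LYthm}, there are $c>0$ and a compact $U$-invariant set $\widetilde K\subset G$, with $\eta$-large image $K\subset\Omega$, such that
$$\nu^+(B(\xi,r))\ge cr^{h+\eta},\qquad\nu^+_{p,\xi}(B(\xi,r))\ge cr^{\beta+\eta}\qquad(0<r\le1)$$
whenever $(p,\xi)=(v^-,v^+)$ with $v\in\widetilde K$. Flowing a frame does not change its endpoints, so the same holds on $\widetilde K^*$.

Let $u\in G$. The compact set $uB$ meets only finitely many translates $g\widetilde K^*$ with $g\in\Gamma$. Fix such a $g$ and put $p=g^{-1}u^-$. The chart of $g^{-1}u$ sends the points $x\in B$ with $ux\in g\widetilde K^*$ to points $\xi$ at which both inequalities hold. Those with $z(x)=0$ go to a single chain through $p$, so they share one conditional measure.

If a finite measure gives mass at least $cr^a$ to every ball of radius $r\le1$ centered in a set, then that set has upper box dimension at most $a$. This proves both assertions.
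\end{proof}

\begin{lemma}\label{codim}
If $V\ne\{0\}$ has real codimension $c$ in $\C^m$, then $\max\{\beta,h-c\}$ is a bound for $V$.
\end{lemma}

\begin{proof}
Let $K$ be an $\eta$-large set given by Proposition \ref{flat} for both $\C^m$ and $\{0\}$. A subset of $T(R,\rho)$ of diameter at most $R$ is $(\{0\},R,\rho)$-flat. Therefore
\begin{equation}\label{tube}
\cov(K^*_u\cap T(R,\rho),\rho)\le C\rho^{-\eta}(R/\rho)^\beta.
\end{equation}
Every set of diameter at most $\rho$ is $(\C^m,\rho,r)$-flat, so (G2) holds as well.

Fix $u$, and let $X$ be a maximal $r$-separated subset of $K^*_u\cap B$. For each dyadic $\rho$, the set $X$ has at most $Cr^{-2\eta}\rho^{-\beta}(\rho/r)^h$ points with $\max\{|z(x)|,r\}\approx\rho$. Choose $k\in U$ according to Haar measure. Since $k^{-1}z(x)$ is uniformly distributed on a sphere, such a point satisfies $\dist(z(x),kV)\le2r$ with probability at most $C(r/\rho)^c$.

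The $r$-balls around the points of $X$ that satisfy this inequality cover the set $K^*_u\cap B\cap(kV\times\R)$. Their expected number is at most
$$C\sum_\rho r^{-2\eta}\rho^{-\beta}(\rho/r)^{h-c}\le Cr^{-3\eta-\max\{\beta,\,h-c\}}.$$
Now use Remark \ref{BC}, the identity $K^*_{uk}=k^{-1}K^*_uk$, and the $U$-invariance of $\mu$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The Dimension Along Chains}

\begin{proposition}\label{chains}
We have $\beta\le\frac23(h-2m+1)_+$.
\end{proposition}

\begin{proof}
We may assume that $\beta>0$. Put $\gamma=\max\{\beta,h-2m+1\}$. By Lemma \ref{codim}, $\gamma$ is a bound for a real line $V$. Let $K_i$ be given by Proposition \ref{flat} for $V$ and $\eta=1/i$, and put $F=\bigcap_l\bigcup_{i\ge l}K_i$. This set is $U$-invariant and has full measure.

Let $S\subset\C^m$ be a circle. The group $U$ is transitive on real lines. Hence a subset of $S\times\R$ of diameter at most one is $(V,1,r)$-flat for every $r$, with a constant depending only on $S$. It follows that
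\begin{equation}\label{cylinder}
\dim_H\big(F_u\cap(S\times\R)\big)\le\gamma\qquad\text{for every $u\in\Omega$ and every circle $S$.}
\end{equation}

\noindent\textbf{Claim:} There are $u$ and $S$ for which the left side of \eqref{cylinder} is at least $3\beta/2$.

\smallskip
\noindent\emph{Proof of Claim.} By \eqref{product} and Fubini's theorem, we can choose a frame $u$ with two properties. First, $F_u$ has full $\nu^+$-measure in the chart of $u$. Second, for $p=u^-$, almost all the measures $\nu^+_{p,\xi}$ are exact dimensional of dimension $\beta$. In this chart they are the conditional measures on vertical lines. So there is a Borel set $W\subset\C^m$ such that $W\times\R$ has full $\nu^+$-measure and
\begin{equation}\label{fibers}
\dim_H\big(F_u\cap(\{z\}\times\R)\big)\ge\beta\qquad\text{for every }z\in W.
\end{equation}

Now disintegrate the \emph{same} measure $\nu^+$ over the chains through a second $\nu^-$-typical point $p'\ne p$. Almost all the conditional measures have dimension $\beta$ and are carried by $W\times\R$. By Zariski density, $\Lambda$ is not contained in the chain through $p$ and $p'$. So one of these conditional measures lives on a chain which avoids $p$. The map $z$ takes that chain diffeomorphically onto a circle $S$. Hence $W\cap S$ has Euclidean Hausdorff dimension at least $\beta/2$.

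Put $E=F_u\cap(S\times\R)$. Since $z$ is Lipschitz, Eilenberg's inequality \cite[2.10.25]{Fe} gives
$$\int^*\mathcal H^a\big(E\cap(\{z\}\times\R)\big)\,d\mathcal H^b(z)\le C\,\mathcal H^{a+b}(E).$$
By \eqref{fibers}, the left side is infinite whenever $0<a<\beta$ and $0<b<\beta/2$. This proves the claim.

\smallskip
Thus $3\beta/2\le\max\{\beta,h-2m+1\}$. As $\beta>0$, this means $3\beta/2\le h-2m+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{good}}]
Since $m\ge1$, Proposition \ref{chains} gives $\beta\le(h-m)_+$. Take $K$ from Proposition \ref{flat} for the subspaces $\{0\}$ and $\C^m$ and for a real hyperplane. The choice of hyperplane does not matter, because $U$ is transitive on them. Then (G1) follows from \eqref{tube}, and (G2) follows from Lemma \ref{extreme}. If $h>m$, then $\max\{\beta,h-1\}=h-1$, so (G3) follows from Lemma \ref{codim}.
\end{proof}

\section{The Family of Relative Positions}\label{S5}

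Fix $\eta>0$. Let $K$ and $\check K$ be the sets given by Lemma \ref{good} for $\mu$ and for $\check\mu$. For $u,v\in\Omega$ define
\begin{align*}
S_1(u,v)&=\{(x,y)\in(K_u\cap B)\times(\check K_v\cap B):x=y\},\\
S_2(u,v)&=\{(x,y)\in(K_u\cap B)\times(\check K_v\cap B):z(x)=z(y)\}.
\end{align*}
These sets will describe the geodesics that meet a ball of radius $r$. The first appears at scales larger than $\sqrt r$, and the second at scales between $r$ and $\sqrt r$. Put
$$b_1=2(h-n)_+,\qquad b_2=2(h-m)_+.$$

\begin{proposition}\label{intersections}
For $\mu\otimes\check\mu$-almost every $(u,v)$ we have $\dimB S_i(u,v)\le b_i+5\eta$ for $i=1,2$.
\end{proposition}

Let $k\in U$ and $\lambda\in[1,2]$ be independent and uniformly distributed, and consider the random similarity
$$\sigma(z,s)=(\lambda kz,\lambda^2s).$$
Fix a small $r$. We say that $y\in B$ has \emph{type} $(R,\rho)$ if $R$ and $\rho$ are the numbers $\max\{\|y\|,r\}$ and $\max\{|z(y)|,r\}$, rounded up to powers of two. Always $\rho\le CR$. We need two estimates for the event $d(x,\sigma y)\le3r$.

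\begin{lemma}\label{probability}
If $y$ has type $(R,\rho)$, then for every $x\in N$,
$$\mathbb P\big(d(x,\sigma y)\le3r\big)\le C(r/\rho)^{2m-1}(r/R)^2.$$
\end{lemma}

\begin{proof}
We may assume that $R/r$ is larger than a suitable constant. Write $x=(z,s)$ and $y=(z',s')$. By \eqref{metric}, the event implies
\begin{align}
|z-\lambda kz'|&\le5r,\label{hor}\\
|s-\lambda^2s'+\lambda\im z\cdot\overline{kz'}|&\le9r^2.\label{ver}
\end{align}

$\bullet$ Suppose that $|s'|\ge|z'|^2$, so that $|s'|\approx R^2$. The elements $k$ for which \eqref{hor} holds with some $\lambda$ form a set of probability at most $C(r/\rho)^{2m-1}$. For such $k$,
$$|\im z\cdot\overline{kz'}|\le5r|z'|\le|s'|.$$
The expression in \eqref{ver} therefore has $\lambda$-derivative of modulus at least $|s'|$ on $[1,2]$. So \eqref{ver} confines $\lambda$ to an interval of length at most $C(r/R)^2$.

$\bullet$ Suppose that $|s'|<|z'|^2$, so that $|z'|\approx\rho\approx R$. Inequality \eqref{hor} confines $\lambda$ to an interval of length at most $Cr/\rho$. It confines the complex line through $kz'$ to a set of probability at most $C(r/\rho)^{2m-2}$. Condition on such a $\lambda$ and such a line. Then $z\cdot\overline{kz'}=ce^{i\phi}$, where $c\approx\rho^2$ is fixed and $\phi$ is uniform in $[-\pi,\pi]$. Now \eqref{hor} forces $|\phi|\le1$, and \eqref{ver} confines $\sin\phi$ to an interval of length at most $C(r/\rho)^2$. The total probability is at most $C(r/\rho)^{2m+1}$, as required.
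\end{proof}

\begin{lemma}\label{partners}
Assume that $h>m$. Let $X\subset K^*_u$ be $r$-separated, and let $y$ have type $(R,\rho)$. The number of $x\in X$ such that $d(x,\sigma y)\le3r$ for some $\sigma$ is at most
$$Cr^{-2\eta}(R/\rho)^{h-m}(\rho/r)^{h-1}.$$
\end{lemma}

\begin{proof}
Let $X'$ be the set of these points. It is contained in $T(CR,C\rho)$. By (G1), it can be divided into at most $Cr^{-\eta}(R/\rho)^{h-m}$ pieces of diameter at most $\rho$. If $\rho/r$ is bounded, each piece has boundedly many points, and we are done. So assume that $\rho/r$ is large. Then $|z(x)|\approx\rho$ on $X'$. By (G3), it is enough to show that each piece is $(V,\rho,r)$-flat for a hyperplane $V$, with a uniform constant.

Choose a unit vector $(\alpha_1,\alpha_2)\in\R^2$ such that $f(z,s)=\alpha_1s-\alpha_2|z|^2$ vanishes at $y$. Then $f$ vanishes at every point $\sigma y$. For $x=(z,s)$ and $x'=x\,(\zeta,\omega)$, the group law gives
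\begin{equation}\label{taylor}
f(x')-f(x)=\ell_z(\zeta)+\alpha_1\omega-\alpha_2|\zeta|^2=\ell_z(\zeta)+O\big(d(x,x')^2\big),
\end{equation}
where $\ell_z(\zeta)=\alpha_1\im z\cdot\bar\zeta-2\alpha_2\re z\cdot\bar\zeta$. This real linear form has norm between $|z|$ and $2|z|$.

Applying \eqref{taylor} with $x'=\sigma y$ shows that $|f|\le C\rho r$ on $X'$. Applying it next to two points $x,x'\in X'$ gives
$$\dist\big(z(x')-z(x),\ \ker\ell_{z(x)}\big)\le C\big(r+d(x,x')^2/\rho\big).$$
Since $U$ is transitive on real hyperplanes, this is the required flatness.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{intersections}}]
Put $g=k^{-1}a_{\log\lambda}$, so that $\sigma y=g^{-1}yg$. The measure $\check\mu$ is invariant under each such $g$. By Fubini's theorem, it is enough to fix an arbitrary pair $(u,v)$ and to bound $\dimB S_i(u,vg)$ for almost every $g$. Since $\check Kg^{-1}\subset\check K^*$, we have
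$$\check K_{vg}\cap B\subset\sigma(\check K^*_v\cap B).$$
Let $X\subset K^*_u\cap B$ and $Y\subset\check K^*_v\cap B$ be maximal $r$-separated sets.

\smallskip
\emph{The set $S_2$.} Up to a constant factor, $\cov(S_2(u,vg),r)$ is at most the number of pairs $(x,y)\in X\times Y$ with $|z(x)-z(\sigma y)|\le5r$. The two points of such a pair have comparable values of $\rho$.

Put $\alpha=\min\{h,m\}$. By (G1) and (G2), each of $X$ and $Y$ has at most $Cr^{-2\eta-h}\rho^\alpha$ points with a given value of $\rho$. If $\rho/r$ is large, then $z(\sigma y)$ has density at most $C\rho^{-2m}$ in $\C^m$. So in all cases a given pair occurs with probability at most $C(r/\rho)^{2m}$. The expected number of pairs is therefore at most
$$Cr^{-4\eta-2h}\sum_\rho\rho^{2\alpha}(r/\rho)^{2m}\le Cr^{-5\eta-2h+2\alpha}=Cr^{-5\eta-b_2}.$$

\emph{The set $S_1$.} If $h\le m$, then $b_1=b_2=0$, and the inclusion $S_1\subset S_2$ suffices. Let $h>m$. We now count the pairs with $d(x,\sigma y)\le3r$. By (G1) and (G2), the set $Y$ has at most $Cr^{-2\eta}(R/\rho)^{h-m}(\rho/r)^h$ points of type $(R,\rho)$. By Lemmas \ref{probability} and \ref{partners}, their contribution to the expected number of pairs is at most
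$$Cr^{-4\eta}\Big(\frac R\rho\Big)^{2h-2m}\Big(\frac\rho r\Big)^{2h-1}\Big(\frac r\rho\Big)^{2m-1}\Big(\frac rR\Big)^2=Cr^{-4\eta}\Big(\frac Rr\Big)^{2h-2n}.$$
There are at most $C\log^2(1/r)$ types, so the expectation is at most $Cr^{-5\eta-b_1}$.

\smallskip
In both cases Remark \ref{BC} completes the proof.
\end{proof}

\section{The Final Proofs}\label{S6}

Fix an open ball $\mathcal D\subset\HH$ whose image in $M$ contains $\pi(\Omega/U)$. Let $\widetilde\mu$ be the lift of $\mu$ to $S\HH$, restricted to the vectors based in $\mathcal D$. It is a finite measure, and it is enough to compute the local dimensions of $\pi_*\widetilde\mu$.

\subsection{The Upper Bound}

\begin{lemma}\label{upper}
Let $\Lambda^\pm\subset\partial\HH$ satisfy $\cov(\Lambda^\pm,r)\le Cr^{-a}$ for $r\le1$. Then the set of points of $\mathcal D$ lying on a geodesic from $\Lambda^-$ to $\Lambda^+$ has upper box dimension at most $D(a)$.
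\end{lemma}

\begin{proof}
Consider the pairs of endpoints of those geodesics from $\Lambda^-$ to $\Lambda^+$ that meet $\mathcal D$. For small $\rho$, divide them into at most $C\rho^{-2a}$ classes of diameter at most $\rho$. In each class choose one geodesic, and a frame $u$ along it based in $\mathcal D$. Every geodesic of the class then has endpoints $u\iota y^+$ and $ux^+$, with $\|x\|,\|y\|\le C\rho$.

Put $c=\langle x^+,\iota y^+\rangle=1+O(\rho^2)$. The points of this geodesic in $\mathcal D$ are the images under $u$ of the lines spanned by
$$\lambda x^+-\lambda^{-1}c\,\iota y^+=(\lambda,\zeta,-\lambda^{-1})+O(\rho^2),\qquad|\zeta|\le C\rho,$$
where $\lambda$ ranges in a fixed compact subset of $(0,\infty)$.

If $\rho=r$, the points coming from one class are covered by $Cr^{-1}$ balls of radius $r$. If $\rho=\sqrt r$, they are covered by $Cr^{-1}(\sqrt r/r)^{2m}=Cr^{-n}$ such balls. The totals are $Cr^{-1-2a}$ and $Cr^{-n-a}$. The bound $2n$ is trivial.
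\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{lower}
There is a constant $c$, depending only on $n$, $\Gamma$ and $\mathcal D$, with the following property. For every $\eta>0$ there is a Borel set $\mathcal G\subset S\HH$, whose complement has $\widetilde\mu$-measure at most $c\eta$, such that
$$\widetilde\mu\big(\mathcal G\cap\pi^{-1}B(q,r)\big)\le Cr^{D(h)-c\eta}\qquad\text{for all }q\in\HH,\ 0<r\le1.$$
\end{lemma}

\begin{proof}
Take $K$ and $\check K$ as in Section \ref{S5}. Distances between frames refer to a left invariant Riemannian metric on $G$. For $u,v\in\Omega$, let $S_i^\tau(u,v)$ be the set of $(x,y)\in B\times B$ such that
$$\dist(ux,K)\le\tau,\qquad\dist(vy,\check K)\le\tau,$$
and such that $|x-y|\le\tau$ if $i=1$, or $|z(x)-z(y)|\le\tau$ if $i=2$.

Apply Proposition \ref{intersections} and Lemma \ref{robust}. For every sufficiently small $\eps=e^{-L}$ we obtain $\tau>0$ and an open set $O\subset\Omega\times\Omega$, of $\mu\otimes\check\mu$-measure greater than $1-2\eta$, such that
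\begin{equation}\label{window}
\cov(S_i^\tau(u,v),\eps)\le\eps^{-b_i-6\eta}\qquad\text{for }(u,v)\in O,\ i=1,2.
\end{equation}
We take $\eps$ so small that $\eps^{-\eta}$ exceeds $2C_0$ and a constant $C_2$ which appears below and depends only on $n$ and $\mathcal D$.

Call $j$ a \emph{good time} for $u$ if $(ua_{jL},u\iota a_{jL})\in O\cap(K\times\check K)$. By Proposition \ref{mixing} and the ergodic theorem, there are $b_0$ and a compact set $F\subset\Omega$ with $\mu(F)>1-\eta$ and the following property. For every $u\in F$ and every $J$, all but at most $4\eta J+b_0$ of the times $0\le j<J$ are good.

Let $\mathcal G$ be the set of vectors $w$ based in $\mathcal D$ such that
\begin{itemize}
\item some frame of $w$ projects into $F$;
\item the density of $\widetilde\mu$ with respect to \eqref{product} is at most $C'$ at $w$;
\item the endpoints satisfy $\nu^\pm(B(w^\pm,r))\le C'r^{h-\eta}$ for all $r\le1$.
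\end{itemize}
If $C'$ is large enough, then the complement of $\mathcal G$ has measure at most $c\eta$, by Theorem \ref{LYthm}(a).

Fix $q$ and a small $r$, and define $J$ by $\eps^J\le r<\eps^{J-1}$. Let $E\subset\partial\HH\times\partial\HH$ be the set of pairs of endpoints of the vectors in $\mathcal G\cap\pi^{-1}B(q,r)$. For each pair in $E$, choose a frame with these endpoints which is based in $B(q,r)\cap\mathcal D$ and projects into $F$. Let $E_j$ be the set of pairs for whose frame $j$ is a good time.

\smallskip
\noindent\textbf{Claim:} There is $j_0$, independent of $q$ and $r$, such that every $E'\subset E_j$ with $\diam E'\le\eps^j$ satisfies
$$\cov(E',\eps^{j+1})\le
\begin{cases}
\eps^{-b_1-7\eta}&\text{if }j_0\le j\le J/2-j_0,\\
\eps^{-b_2-7\eta}&\text{if }j_0\le j\le J-j_0.
\end{cases}$$

\noindent\emph{Proof of Claim.} The charts of frames based in $\mathcal D$ are uniformly bi-Lipschitz near the origin. So we can divide $E'$ into boundedly many pieces with the following property. If $u$ is the frame of one pair in a piece, then every pair in that piece has the form $(u\iota y^+,ux^+)$ with $\|x\|,\|y\|\le\eps^j$. Consider such a pair. Let $u'$ be its frame, and put
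$$x'=a_{-jL}\,x\,a_{jL}\in B,\qquad y'=a_{-jL}\,y\,a_{jL}\in B.$$

The frames $ux$ and $u'$ have the same forward endpoint. Their base points are at distance at most $C\eps^j+2r\le C\eps^j$. Hence the corresponding vectors remain $C\eps^j$-close at all positive times. Now $u'a_{jL}$ projects into the $U$-invariant set $K$, and $ua_{jL}x'=uxa_{jL}$. The same reasoning applies to $u\iota y$ and $u'\iota$. We get
\begin{equation}\label{near}
\dist(ua_{jL}x',K)\le C\eps^j,\qquad\dist(u\iota a_{jL}y',\check K)\le C\eps^j.
\end{equation}

The base point of $u'$ is $ugo$ for some $g\in G$ at distance at most $Cr$ from the identity. The geodesic symmetry $ug\iota g^{-1}u^{-1}$ at this point exchanges the endpoints $ux^+$ and $u\iota y^+$. So $[y^+]=\iota g\iota g^{-1}[x^+]$, and consequently $|x-y|\le Cr$. By \eqref{conj},
\begin{equation}\label{diag}
|x'-y'|\le Cr\eps^{-2j},\qquad|z(x')-z(y')|\le Cr\eps^{-j}.
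\end{equation}

Choose $j_0$ large in terms of $\tau$ and $\eps$. Then \eqref{near} and \eqref{diag} show that $(x',y')\in S_i^\tau(ua_{jL},u\iota a_{jL})$, with $i=1$ in the first range of $j$ and $i=2$ in the second. Since $j$ is a good time for $u$, estimate \eqref{window} applies. Undoing the dilation and the charts, we obtain $\cov(E',\eps^{j+1})\le C_2\eps^{-b_i-6\eta}$. Here $C_2$ comes only from the bi-Lipschitz constants and from \eqref{doubling}. This proves the claim.

\smallskip
Replace $E_j$ by the empty set when $j$ is within $j_0$ of $0$, $J/2$ or $J$. Apply Lemma \ref{windows} with $i=0$ and $b=4\eta J+C$. Take $\gamma_j=b_1+7\eta$ for $j<J/2$, and $\gamma_j=b_2+7\eta$ for $j\ge J/2$. The result is
$$\cov(E,r)\le Cr^{-(b_1+b_2)/2-(16n+8)\eta}.$$
A subset of $E$ of diameter at most $r$ has $\nu^-\otimes\nu^+$-measure at most $Cr^{2h-2\eta}$. A geodesic spends time at most $2r$ in $B(q,r)$. Therefore
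$$\widetilde\mu\big(\mathcal G\cap\pi^{-1}B(q,r)\big)\le Cr^{1+2h-(b_1+b_2)/2-(16n+10)\eta}.$$
Finally, $1+2h-(b_1+b_2)/2=1+2h-(h-n)_+-(h-m)_+=D(h)$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $Z\subset\HH$ be a Borel set with $\dim_HZ<D(h)$. For all small $\eta$, Lemma \ref{lower} gives $\widetilde\mu(\mathcal G\cap\pi^{-1}Z)=0$, so $\pi_*\widetilde\mu(Z)\le c\eta$. Thus $\pi_*\widetilde\mu(Z)=0$. It follows that the lower local dimension of $\pi_*\mu$ is at least $D(h)$ almost everywhere.

By Theorem \ref{LYthm}(a), for each $\eta>0$ the measures $\nu^\pm$ are carried by countable unions of compact sets which satisfy the hypothesis of Lemma \ref{upper} with $a=h+\eta$. So $\pi_*\widetilde\mu$ is carried by countably many sets of upper box dimension at most $D(h+\eta)$. Its upper local dimension is therefore at most $D(h+\eta)$ almost everywhere. Let $\eta\to0$.
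\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The coordinates in \eqref{product} are smooth. So Theorem \ref{LYthm}(c), applied to $\mu$ and to $\check\mu$, gives
$$\dim\mu=1+2h-\tfrac12\big(\beta(\mu)+\beta(\check\mu)\big).$$
By Proposition \ref{chains}, both $\beta(\mu)$ and $\beta(\check\mu)$ are at most $\frac23(h-m)_+$.

If $h\le m$, then $\dim\mu=1+2h=D(h)$, and \eqref{expected} holds. If $h\ge n$, then $D(h)=2n=\dim_\R M$, and \eqref{expected} holds again. If $m<h<n$, then $D(h)=n+h<2n$, while
$$\dim\mu\ge1+2h-\tfrac23(h-m)=n+h+\tfrac13(h-m)>D(h).$$
So \eqref{expected} fails in this range.

Suppose that $M$ is compact, and fix a periodic orbit $\mathcal O$. The entropy of the equilibrium state depends continuously on the H\"older potential. For the potentials $-t\dist(\cdot,\mathcal O)$, it equals $2n$ at $t=0$. As $t\to\infty$, the equilibrium states converge to the invariant measure on $\mathcal O$, so their entropy tends to zero by upper semicontinuity. Hence the set of potentials with $n-1<h<n$ is open and non-empty.
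\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The equilibrium state of the zero potential has entropy $\delta$ \cite{PPS}. So Theorem \ref{T1} gives $\dim_H\pi(\Omega/U)\ge D(\delta)$. The Patterson--Sullivan measure gives mass comparable to $r^\delta$ to every ball of radius $r\le1$ centered in $\Lambda$ \cite{C}. Hence $\cov(\Lambda,r)\le Cr^{-\delta}$. Lemma \ref{upper} now gives $\dimB\pi(\Omega/U)\le D(\delta)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Weak Mixing of the Frame Flow}

We deduce Proposition \ref{mixing} from two known theorems.

\begin{theorem}[Winter \cite{Wi}]\label{Winter}
Let $\mu_0$ be the $U$-invariant lift to $\Omega$ of the measure of maximal entropy. For Zariski dense $\Gamma$, the flow $(a_t)$ is mixing on $(\Omega,\mu_0)$.
\end{theorem}

\begin{theorem}[Bourgain \cite{B}; for the value of the limit, Furstenberg \cite{F1}]\label{Bourgain}
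Let $T$ be an invertible weakly mixing transformation of a probability space, and let $f_1,f_2\in L^\infty$. Then
$$\frac1J\sum_{j=0}^{J-1}f_1(T^ju)f_2(T^{-j}u)\longrightarrow\int f_1\int f_2\qquad\text{for almost every }u.$$
\end{theorem}

\begin{proof}[\textbf{Proof of Proposition \ref{mixing}}]
We use the usual Hopf argument to show that every eigenfunction of the flow on $(\Omega,\mu)$ is constant. Each eigenspace is $U$-invariant. By the Peter--Weyl theorem, it is enough to consider a measurable vector valued function $f$ such that
$$f(uka_t)=e^{i\omega t}\varrho(k)^{-1}f(u)$$
on an invariant set of full measure, where $\varrho$ is a finite dimensional unitary representation of $U$.

The quantity $|f(ua_t)-f(u'a_t)|$ does not depend on $t$. Two typical orbits visit a Lusin set of measure greater than $1/2$ simultaneously, at arbitrarily large positive and negative times. Hence, outside a null set, $f$ is constant along the orbits of $N$ and of $\iota N\iota$.

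Choose two continuous local families of frames $u(p,\xi)$ and $v(p,\xi)$ with endpoints $(p,\xi)$, such that
$$u(p,\xi')\in u(p,\xi)N,\qquad v(p',\xi)\in v(p,\xi)\,\iota N\iota.$$
By \eqref{product}, we can write $f(u(p,\xi))=\Phi(p)$ and $f(v(p,\xi))=\Psi(\xi)$ for $\nu^-\otimes\nu^+$-almost every $(p,\xi)$. The two frames differ by an element $ka_t$ that depends continuously on $(p,\xi)$. So $\Phi(p)=\kappa(p,\xi)\Psi(\xi)$ almost everywhere, where $\kappa$ is a continuous matrix valued function. Fixing a typical $\xi$ shows that $\Phi$ agrees almost everywhere with a continuous function.

Since $\mu$ has support $\Omega$, it follows that $f$ agrees almost everywhere with a continuous eigenfunction on $\Omega$. The measure $\mu_0$ also has support $\Omega$, so this eigenfunction is constant by Theorem \ref{Winter}. Thus the flow is weakly mixing, and so is each map $T(u)=ua_L$.

For the second assertion, note that $u\iota a_{jL}=(T^{-j}u)\iota$. Apply Theorem \ref{Bourgain} to $f_1$ and $u\mapsto f_2(u\iota)$, where $f_1$ and $f_2$ run over a countable dense subset of $C(\Omega)$. The products $f_1\otimes f_2$ span a dense subspace of $C(\Omega\times\Omega)$, and the equidistribution follows.
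\end{proof}

\end{document}
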